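\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[An elementary proof of the derivative formula]
{An elementary proof of the derivative formula for SDEs driven by
$\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Zhang's Bismut--Elworthy--Li formula and gradient
estimate for stochastic differential equations with additive $\alpha$-stable
noise, $\alpha\in(0,2)$. The weight in the formula is written as a Lebesgue
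integral of increments of the noise, and each increment is treated by a
Gaussian integration by parts in $\mR^d$. The proof uses no approximation of
the noise, no Malliavin calculus and no martingale inequality, and it gives an
explicit constant.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

Bismut's formula expresses the gradient of a diffusion semigroup as an
expectation in which the test function is not differentiated. It was obtained
in \cite{Bi} by the Malliavin calculus, and Elworthy and Li \cite{El-Li} later
found a martingale proof. It is now a standard route to gradient bounds and to
the strong Feller property. Versions with jumps were given by Cass and Friz
\cite{Ca-Fr}, who keep a nondegenerate Brownian part, and by Takeuchi
\cite{Ta}, who imposes moment conditions on the jumps.

For nonlinear stochastic differential equations (SDEs) driven by a rotationally
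invariant $\alpha$-stable process, the formula is due to X.~Zhang \cite{Zh1}.
He writes the noise as a subordinated Brownian motion, fixes a path of the
subordinator and smooths it, so that the formula for diffusions applies. To
remove the smoothing, restore the subordinator and bound the weight, he uses a
convergence lemma for stochastic integrals, a Burkholder-type inequality, an
inequality of Gin\'e and Marcus \cite{Gi-Ma} and a substitution formula. Wang,
Xu and Zhang \cite{Wa-Xu-Zh} gave a second proof, which also covers
multiplicative noise. They apply the Malliavin calculus to time changes with
finitely many jumps and then pass to the limit. One can also use the Malliavin
calculus for a general fixed time change, as developed in \cite{Ku,Zh2}. One
must then identify a divergence with an integral against the stable process and
estimate its moments. For H\"older drifts see \cite{Ch-So-Zh}, and for recent
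work on degenerate equations by the lent particle method see \cite{HZ}.

The purpose of this note is to show that the theorem of \cite{Zh1} follows from
integration by parts against the Gaussian density on $\mR^d$. Let $W$ be a
standard Brownian motion in $\mR^d$, let $\alpha\in(0,2)$, and let $S$ be an
$\alpha/2$-stable subordinator independent of $W$, normalized by
\begin{align}
\mE\e^{-\lambda S_t}=\e^{-t\lambda^{\alpha/2}},\quad\lambda\geq0.\label{Lap}
\end{align}
(A different normalization only rescales the constant $C$ below.) For an
invertible $d\times d$ matrix $\sigma$, we study the equation
\begin{align}
X_t(x)=x+\int_0^tb_s(X_s(x))\dif s+\sigma W_{S_t}.\label{SDE}
\end{align}
The drift $b:[0,\infty)\times\mR^d\to\mR^d$ is Borel, and $s\mapsto b_s(0)$ is
locally integrable, as it must be for \eqref{SDE} to make sense. Writing
$\|\cdot\|$ for the operator norm, we make the same assumption as \cite{Zh1}:
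\begin{enumerate}
\item[{\bf (H)}] Each $b_s$ is of class $C^1$, and
$K:=\sup_{s,x}\|\nabla b_s(x)\|<\infty$.
\end{enumerate}
The derivative of $X_t(x)$ in a direction $h\in\mR^d$ solves
\begin{align}
\nabla_hX_t(x)=h+\int_0^t\nabla b_s(X_s(x))\nabla_hX_s(x)\dif s.\label{Jac}
\end{align}
For $q\in[1,\infty)$, let $m_q$ be the $L^q$-norm of a real standard normal
variable. The following is \cite[Theorem 1.1]{Zh1}, with the constant made
explicit.

\begin{theorem}\label{Main}
Assume {\bf (H)}. Let $t>0$, $x,h\in\mR^d$ and $f\in C^1_b(\mR^d)$. Then
\begin{align}
\nabla_h\mE f(X_t(x))=\mE\left(\frac{f(X_t(x))}{S_t}
\int_0^t\la\sigma^{-1}\nabla_hX_s(x),\dif W_{S_s}\ra\right).\label{For}
\end{align}
Moreover, if $p\in(1,\infty]$ and $\frac1p+\frac1q=1$, then
\begin{align}
|\nabla\mE f(X_t(x))|\leq C\|\sigma^{-1}\|\e^{Kt}t^{-\frac1\alpha}
\|f(X_t(x))\|_{L^p},\qquad
C:=m_q\left(\frac{\Gamma(1+\frac q\alpha)}{\Gamma(1+\frac q2)}\right)^{\frac1q}.
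\label{Gr}
\end{align}
\end{theorem}

The proof rests on one observation. Put $L:=W_S$ and $J_s:=\nabla_hX_s(x)$. By
\eqref{Jac}, $J$ is absolutely continuous, so the product rule turns the
stochastic integral in \eqref{For} into
\begin{align}
M:=\la\sigma^{-1}h,L_t\ra+\int_0^t\la\sigma^{-1}\dot J_s,L_t-L_s\ra\dif s,
\qquad\dot J_s:=\nabla b_s(X_s)J_s.\label{M}
\end{align}
This expression is defined path by path, so conditioning on $S$ requires only
Fubini's theorem. Given $S$, each bracket in \eqref{M} pairs a \emph{single}
Gaussian increment with a bounded vector determined by the past. One
integration by parts in $\mR^d$ handles each bracket, and Minkowski's inequality
bounds the moments of $M$.

The ingredients are not new. Conditioning on the subordinator comes from
\cite{Ku,Zh1}. Matching a variation of the noise with a variation of the
starting point is Bismut's idea, and our identity \eqref{Key} is the counterpart
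of an identity proved in \cite[Section 3]{Wa-Xu-Zh} by induction over the jumps.
Writing a stochastic integral by parts goes back to Paley, Wiener and Zygmund
\cite{Pa-Wi-Zy}. The Gaussian identity \eqref{Stein} is often called Stein's
lemma \cite{St}, and finite-dimensional integration by parts is applied to jump
processes in \cite{Ba-Ba-Me}. What this note adds is the use of \eqref{M} to
reduce the theorem exactly to one increment at a time. We have not found this
argument in the literature.

Section 2 treats a deterministic time change, and Section 3 deduces Theorem
\ref{Main} by averaging over the subordinator.

\section{Derivative formula for a deterministic time change}

Fix $t,x,h,f$ as in Theorem \ref{Main}, and a nondecreasing c\`adl\`ag function
$\ell$ with $\ell_0=0$. Throughout this section $L_s:=W_{\ell_s}$, and $X$, $J$,
$M$ are defined by \eqref{SDE}, \eqref{Jac}, \eqref{M} with $\ell$ in place of
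$S$. We write $A_s:=\nabla b_s(X_s)$, so that $\dot J_s=A_sJ_s$. Our goal is the
following result.

\begin{theorem}\label{Th2}
Under {\bf (H)}, for every $q\in[1,\infty)$,
\begin{align}
\|M\|_{L^q}\leq m_q\|\sigma^{-1}\|\,|h|\,\e^{Kt}\sqrt{\ell_t},\label{Mom}
\end{align}
and
\begin{align}
\mE\big(f(X_t)M\big)=\ell_t\,\mE\la\nabla f(X_t),J_t\ra.\label{For2}
\end{align}
\end{theorem}

We start with a standard fact about ordinary differential equations. For a
c\`adl\`ag path $z:[0,t]\to\mR^d$, let $y(z)$ be the unique bounded solution of
$$
y_r=z_r+\int_0^rb_u(y_u)\dif u,\quad r\in[0,t].
$$
Thus $X=y(x+\sigma L)$. The solutions of this equation and of the linear
equations below are limits of Picard iterates. Hence they are jointly measurable
in time and in the data, and their values at time $r$ depend only on the data on
$[0,r]$.

\begin{lemma}\label{Le1}
For c\`adl\`ag paths $z$ and $k$, we have
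$\|y(z+k)-y(z)\|_\infty\leq\e^{Kt}\|k\|_\infty$. The derivative
$\frac{\dif}{\dif\eps}\big|_{\eps=0}y(z+\eps k)$ exists and is the unique
bounded solution $Y$ of
$$
Y_r=k_r+\int_0^r\nabla b_u(y_u(z))Y_u\dif u,\quad r\in[0,t].
$$
\end{lemma}

\begin{proof}
The quotient $Y^\eps:=(y(z+\eps k)-y(z))/\eps$ solves the same linear equation
with $\nabla b_u(y_u(z))$ replaced by
$D^\eps_u:=\int_0^1\nabla b_u(y_u(z)+\lambda\eps Y^\eps_u)\dif\lambda$. Since
$\|D^\eps_u\|\leq K$, Gronwall's inequality gives
$\|Y^\eps\|_\infty\leq\e^{Kt}\|k\|_\infty$, which for $\eps=1$ is the first
claim. It follows that $D^\eps_u\to\nabla b_u(y_u(z))$ for each $u$ as
$\eps\to0$. By Gronwall's inequality and dominated convergence,
\[
\|Y^\eps-Y\|_\infty\leq\e^{Kt}\|Y\|_\infty
\int_0^t\|D^\eps_u-\nabla b_u(y_u(z))\|\dif u\to0.\qedhere
\]
\end{proof}

The next lemma is the integration by parts for one increment.

\begin{lemma}\label{Le2}
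Let $s\in[0,t]$, and let $\xi$ be a bounded random vector that is a measurable
function of $(L_r)_{r\leq s}$. Let $Y^{s,\xi}$ solve
\begin{align}
Y^{s,\xi}_r=(\ell_r-\ell_s)^+\xi+\int_0^rA_uY^{s,\xi}_u\dif u,
\quad r\in[0,t].\label{Lin}
\end{align}
Then
$$
\mE\big(f(X_t)\la\sigma^{-1}\xi,L_t-L_s\ra\big)
=\mE\la\nabla f(X_t),Y^{s,\xi}_t\ra.
$$
\end{lemma}

\begin{proof}
Put $v:=\ell_t-\ell_s$ and $G:=L_t-L_s$, so that $G$ has law $N(0,vI)$. If
$v=0$, both sides vanish. If $v>0$, write
$$
L_r=B_r+\theta_rG,\qquad\theta_r:=(\ell_r-\ell_s)^+/v,\qquad r\in[0,t].
$$
The covariance matrix of $L_r$ and $G$ is $(\ell_r-\ell_s)^+I=\theta_rvI$. So
the jointly Gaussian $B$ and $G$ are uncorrelated, hence independent. Also $B=L$
on $[0,s]$, so $\xi$ is a function of $B$.

Condition on $B$. Then $\xi$ is constant, and $f(X_t)=\varphi(G)$ with
$$
\varphi(g):=f\big(y_t(x+\sigma B+\theta\sigma g)\big),\quad g\in\mR^d.
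$$
By Lemma \ref{Le1}, the bounded function $\varphi$ is Lipschitz and has
directional derivatives everywhere. For $a\in\mR^d$, integrating by parts
against the density of $G$ along lines parallel to $a$ gives
\begin{align}
\mE\big(\varphi(G)\la a,G\ra\,\big|\,B\big)
=\mE\big(\nabla_{va}\varphi(G)\,\big|\,B\big).\label{Stein}
\end{align}
Take $a=\sigma^{-1}\xi$. Moving $g$ in the direction $va$ moves the argument of
$y_t$ in the direction $k_r=(\ell_r-\ell_s)^+\xi$. Hence
$\nabla_{va}\varphi(G)=\la\nabla f(X_t),Y^{s,\xi}_t\ra$ by Lemma \ref{Le1}. It
remains to take expectations in \eqref{Stein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The vector $\dot J_s$ is a function of $(L_r)_{r\leq s}$, and
$|\dot J_s|\leq K\e^{Ks}|h|$ by Gronwall's inequality. Given $(L_r)_{r\leq s}$,
the variable $\la\sigma^{-1}\dot J_s,L_t-L_s\ra$ is centered normal with
variance $|\sigma^{-1}\dot J_s|^2(\ell_t-\ell_s)$. Minkowski's inequality
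applied to \eqref{M} therefore gives
$$
\|M\|_{L^q}\leq m_q\|\sigma^{-1}\|\,|h|\sqrt{\ell_t}
\left(1+\int_0^tK\e^{Ks}\dif s\right),
$$
which is \eqref{Mom}.

The same bounds with $q=1$ allow us to use Fubini's theorem, and the solutions
$Y^{s,\dot J_s}$ of \eqref{Lin} are uniformly bounded by Gronwall's inequality.
Applying Lemma \ref{Le2} to each bracket in \eqref{M}, we get
$$
\mE\big(f(X_t)M\big)=\mE\la\nabla f(X_t),Z_t\ra,\qquad
Z_r:=Y^{0,h}_r+\int_0^tY^{s,\dot J_s}_r\dif s.
$$
Adding up the equations \eqref{Lin} in the same way yields
$$
Z_r-\int_0^rA_uZ_u\dif u
=\ell_rh+\int_0^r(\ell_r-\ell_s)\dot J_s\dif s
=\ell_rJ_r-\int_0^rA_s(\ell_sJ_s)\dif s.
$$
So $Z_r$ and $\ell_rJ_r$ are bounded solutions of the same linear equation, and
therefore
\begin{align}
Z_r=\ell_rJ_r,\quad r\in[0,t].\label{Key}
\end{align}
Taking $r=t$ proves \eqref{For2}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

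Now let $L=W_S$. We use one fact from stochastic calculus, the product rule
\cite[Chapter II, Section 6]{Pr}: if $H$ is adapted with absolutely continuous
paths and $L$ is a semimartingale with $L_0=0$, then almost surely
$$
\int_0^t\la H_s,\dif L_s\ra=\la H_t,L_t\ra-\int_0^t\la\dot H_s,L_s\ra\dif s.
$$
It applies to the L\'evy process $L$ and to $H=\sigma^{-1}J$. Substituting
$J_t=h+\int_0^t\dot J_s\dif s$ shows that the stochastic integral in \eqref{For}
equals $M$ almost surely.

Next, let $q\in[1,\infty)$. The definition of the Gamma function, Tonelli's
theorem and \eqref{Lap} give
\begin{align}
\mE S_t^{-\frac q2}=\frac1{\Gamma(\frac q2)}\int_0^\infty
\lambda^{\frac q2-1}\e^{-t\lambda^{\alpha/2}}\dif\lambda
=\frac{\Gamma(1+\frac q\alpha)}{\Gamma(1+\frac q2)}\,t^{-\frac q\alpha}.
\label{Neg}
\end{align}
In particular $S_t>0$ almost surely. The variables $X_t$, $J_t$ and $M$ are
measurable functions of the path of $L$, and $S$ is independent of $W$. So
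Theorem \ref{Th2} applies conditionally on $S$, and \eqref{Mom} and \eqref{Neg}
give
\begin{align}
\|M/S_t\|_{L^q}\leq m_q\|\sigma^{-1}\|\,|h|\,\e^{Kt}
\Big(\mE S_t^{-\frac q2}\Big)^{\frac1q}
=C\|\sigma^{-1}\|\,|h|\,\e^{Kt}t^{-\frac1\alpha}.\label{Wt}
\end{align}
In particular $M/S_t$ is integrable. By Lemma \ref{Le1} with $k\equiv h$ and
dominated convergence, and then by \eqref{For2},
$$
\nabla_h\mE f(X_t(x))=\mE\la\nabla f(X_t),J_t\ra
=\mE\left(\frac1{S_t}\mE\big(f(X_t)M\,\big|\,S\big)\right)
=\mE\left(f(X_t)\frac M{S_t}\right).
$$
This is \eqref{For}. The expression is linear in $h$. Applying H\"older's
inequality and \eqref{Wt}, and taking the supremum over $|h|=1$, we obtain
\eqref{Gr}.\qed

\begin{remark}
For $p=\infty$ the constant is
$C=\frac{2\sqrt2}{\pi}\Gamma(1+\frac1\alpha)$, and it cannot be improved.
Indeed, take $d=1$, $b=0$, $\sigma=h=1$, $x=0$ and $f(y)=\tanh(ny)$. As
$n\to\infty$, the right-hand side of \eqref{For} tends to
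$\mE(|L_t|/S_t)=m_1\mE S_t^{-1/2}=Ct^{-1/\alpha}$.
\end{remark}

\begin{remark}
The stability of $S$ is used only in \eqref{Neg}. The same proof gives
\eqref{For} for every subordinator with $\mE S_t^{-1/2}<\infty$, the setting
considered in \cite{Wa-Xu-Zh}. For $S_t=t$ it gives the classical formula for
additive Brownian noise. The argument does need the noise to be additive, since
this is what makes $J$ absolutely continuous.
\end{remark}

\end{document}
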